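\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\epsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Algebraic Bethe Ans\"atze and eigenvalue-based determinants for Dicke-Jaynes-Cummings-Gaudin models with arbitrary spins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the eigenvalue-based determinants of rational Gaudin models, with or without a bosonic mode, to $N$ spins of arbitrary lengths $s_1,\dots,s_N$. The domain wall partition function is shown to be an $N\times N$ determinant whatever the spins. For the Dicke-Jaynes-Cummings-Gaudin models we build the hole-like Bethe ansatz and determine exactly when it is complete. It always is when the number of excitations satisfies $M\ge 2\sum_i s_i$. For every smaller $M$ it misses an eigenstate at a finite, non-empty set of complex boson frequencies, which are real for two spins $\frac12$ sharing one excitation. We then give formulas that have no exceptions. Scalar products, norms and the form factors of $S_i^\pm$, $S_i^z$, $b$, $b^\dagger$ and $b^\dagger b$ are each a single determinant of size $N+1$, polynomial in the eigenvalues of the conserved charges, with an explicit state-independent prefactor. This holds for all spins, all $M$ and all parameters, singular solutions of the Bethe equations included.
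\end{abstract}

\section{Introduction}

The light-matter models of Dicke \cite{dicke} and of Jaynes and Cummings \cite{JC} belong to an integrable family which goes back to Gaudin \cite{gaudin}. In these Dicke-Jaynes-Cummings-Gaudin (DJCG) models, $N$ spins exchange excitations with one bosonic mode. An eigenstate can be labelled either by its Bethe rapidities or by the $N$ eigenvalues of the conserved charges. The eigenvalues obey closed polynomial equations \cite{babelon,araby} which are free of the singularities of the Bethe equations, so one would like to compute physical quantities from them alone.

For spins $\frac12$ this has largely been achieved. Faribault and Schuricht \cite{FS} wrote the domain wall partition function of the spin-only models as an eigenvalue-based determinant. Tschirhart and Faribault \cite{TF} did the same for the DJCG models and found a hole-like Bethe ansatz for them. Together these gave determinants for overlaps and for raising and lowering operators, and sums of $N$ determinants for $S_i^z$. Claeys et al.\ rederived and extended these results by a contraction \cite{claeysboson}, and later fixed the normalisation constant of the spin-only formula \cite{inner}. Rapidity-free density matrices of spin-only models were obtained in \cite{rdm}.

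Two restrictions have remained. The first is the length of the spins. To our knowledge the most general eigenvalue-based determinant is that of Faribault, Tschirhart and Muller \cite{FTM}, in which one spin is arbitrary and all the others are $\frac12$. The second is that the method of \cite{TF} needs every eigenstate to have a non-zero hole-like representation. This was not proved, and we shall see that it is not always true.

In this work both restrictions are removed. We use Sklyanin's separated variables \cite{sklyanin}, which Babelon and Talalaev \cite{babelon} applied to the DJCG models under the assumption of completeness. Their use in proving completeness follows the treatment of the zero-field Gaudin model in \cite{MTV}; for spin-only models in a field, completeness is known \cite{FFR,links}. The idea that separated equations lead to determinants whose size is the number of sites, and to form factors by the replacement of a column, comes from multiparameter spectral theory \cite{atkinson} and from work on spin chains \cite{niccoli,KMNT,CGL}.

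Section \ref{sec:aba} sets up the models and their separated form. Section \ref{sec:pf} gives the partition function for arbitrary spins, and section \ref{sec:spin} applies it to spin-only models. In section \ref{sec:boson} we settle the completeness of both Bethe ans\"atze for the DJCG models. Section \ref{sec:ff} contains the main result, Theorem \ref{thm:main}, which gives scalar products and local form factors without any genericity assumption.

\section{Algebraic Bethe Ansatz for arbitrary spins}\label{sec:aba}

\subsection{The two realisations}

We fix spins $s_1,\dots,s_N$ and pairwise distinct levels $\e_1,\dots,\e_N\in\C$, and write
\[
n_i=2s_i\ge1,\quad \Omega=\sum_i n_i,\quad A(z)=\prod_i(z-\e_i),\quad A_i(z)=\frac{A(z)}{z-\e_i},\quad W(z)=\prod_i(z-\e_i)^{n_i}.
\]
The spin-only realisation of the rational Gaudin algebra, in a field $h\neq0$, has
\[
\mathrm S^\pm(u)=\sum_i\frac{S_i^\pm}{u-\e_i},\qquad R_i=-hS_i^z+\sum_{j\ne i}\frac{2\vec S_i\cdot\vec S_j}{\e_i-\e_j}.
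\]
The spin-boson realisation, with coupling $V\ne0$, has
\begin{gather*}
\mathrm S^+(u)=b^\dagger+\sum_i\frac{VS_i^+}{u-\e_i},\qquad \mathrm S^-(u)=b+\sum_i\frac{VS_i^-}{u-\e_i},\\
R_i=(\e_i-\omega)S_i^z+V(b^\dagger S_i^-+bS_i^+)+\sum_{j\ne i}\frac{2V^2\vec S_i\cdot\vec S_j}{\e_i-\e_j}.
\end{gather*}
Measuring $u$ and the levels from $\omega$ in units of $V$, we set $\omega=0$ and $V=1$. Both cases can then be treated together by putting
\[
(\alpha,\Phi(z))=(0,-hz)\ \ \text{for spins only},\qquad (\alpha,\Phi(z))=(1,z^2/2)\ \ \text{with the boson}.
\]

The charges $R_i$ commute with each other and conserve the number $M$ of excitations. An \emph{eigenstate} is a common eigenvector of the $R_i$. We write its eigenvalues as $r_i^0-n_i\Lambda_i$, where $r_i^0$ is the eigenvalue on the vacuum. The bracket $\langle\cdot|\cdot\rangle$ is the symmetric bilinear form for which the occupation basis is orthonormal. The $R_i$ are symmetric for it. For real parameters the eigenstates are real, and it is the physical scalar product.

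The spin space is identified with $\cO=\C[x_1,\dots,x_N]/(x_i^{n_i+1})$ through $x^m\leftrightarrow\prod_i(S_i^+)^{m_i}|{\Downarrow}\rangle$. With $\partial_i=\partial/\partial x_i$, $\theta_i=x_i\partial_i$ and $\theta=\sum_i\theta_i$,
\[
S_i^+=x_i,\qquad S_i^z=\theta_i-s_i,\qquad S_i^-=n_i\partial_i-x_i\partial_i^2,\qquad \langle x^m|x^m\rangle=\prod_i\frac{m_i!\,n_i!}{(n_i-m_i)!}.
\]
With the boson, the sector $\cH_M$ of $M$ excitations is the span of the $x^m\in\cO$ with $|m|=\sum_i m_i\le M$. Here $x^m$ is understood to carry a factor $(b^\dagger)^{M-|m|}$, which multiplies its squared norm by $(M-|m|)!$. Then $b^\dagger$ is the inclusion $\cH_M\subset\cH_{M+1}$, and $\mathrm S^+(u)$ is multiplication by
\[
B(u)=1+\sum_i\frac{x_i}{u-\e_i}.
\]
The Bethe state with rapidities $\nu_1,\dots,\nu_M$ is therefore $\prod_kB(\nu_k)$. The spin-only Bethe state is the component of degree $M$ of the same polynomial.

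Let $C_{ij}=2s_is_j-2\vec S_i\cdot\vec S_j=x_ix_j(\partial_i-\partial_j)^2+(n_jx_i-n_ix_j)(\partial_i-\partial_j)$, and define operators $L_i$, both on $\C[x]$ and on $\cO$, by
\begin{equation}\label{L}
n_iL_i=-\Phi'(\e_i)\theta_i-S_i^--\alpha x_i(M-\theta)+\sum_{j\ne i}\frac{C_{ij}}{\e_i-\e_j}.
\end{equation}
With the boson, $R_i=r_i^0-n_iL_i$ on $\cH_M$. For spins only, let $S^-=\sum_iS_i^-$. It commutes with the $C_{ij}$ and $[S^-,\theta_i]=S_i^-$, so that
\begin{equation}\label{conj}
R_i=e^{S^-/h}\,(r_i^0-n_iL_i)\,e^{-S^-/h}.
\end{equation}

\subsection{Separated variables}

Define $y_1,\dots,y_N$ by $A(z)B(z)=\prod_a(z-y_a)$, and put $t_a=y_a-\e_a$. Then
\begin{equation}\label{xy}
x_i=\frac{\prod_a(\e_i-y_a)}{A'(\e_i)}=-t_i\prod_{a\ne i}\Big(1-\frac{t_a}{\e_i-\e_a}\Big),\qquad X:=\sum_ix_i=-\sum_at_a .
\end{equation}
This is an invertible change of variables near the origin, in which $x_i$ is $t_i$ times a unit. Consequently
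\begin{equation}\label{tensor}
\cO=\bigotimes_{a}\ \C[t_a]/(t_a^{n_a+1}).
\end{equation}
For functions of one variable we also write $t_j=z-\e_j$. Given power series $f=(f_1,\dots,f_N)$, with $f_j=1+O(t_j)$ centred at $\e_j$, we call $\Psi[f]=\prod_af_a(y_a)\in\cO$ a factorised state. Bethe states are of this type: if $Q(z)=\prod_k(z-\nu_k)$, then
\begin{equation}\label{bethe}
\prod_kB(\nu_k)=\prod_a\frac{Q(y_a)}{Q(\e_a)}.
\end{equation}

The relation $B(y_a)=0$ and the first formula in (\ref{xy}) give
\begin{equation}\label{first}
\sum_iA_i(y_a)\,x_i=-A(y_a),\qquad \sum_iA_i(y_a)\,\theta_i=A(y_a)\,\partial_{y_a}.
\end{equation}
The matrix $[A_i(y_a)]_{a,i}$ is diagonal and invertible at $t=0$, hence invertible over $\cO$. We call its determinant $D$ and its cofactors $D_{ai}$. Note that $D_{ai}$ does not depend on $y_a$.

For $\Lambda\in\C^N$ consider the differential operator
\[
\T=A(z)\Big[\partial_z^2+\Big(\Phi'-\frac{W'}{W}\Big)\partial_z-\alpha M+\sum_i\frac{n_i\Lambda_i}{z-\e_i}\Big],
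\]
and let $\T^{(a)}$ be $\T$ acting on the variable $y_a$. The next lemma is Sklyanin's separation of variables.

\begin{lemma}\label{lem:sep}
For every $F\in\C[x]$,
\begin{equation}\label{sep}
\T^{(a)}F=\sum_in_iA_i(y_a)(\Lambda_i-L_i)F,\qquad n_iD\,(\Lambda_i-L_i)F=\sum_aD_{ai}\T^{(a)}F .
\end{equation}
\end{lemma}

\begin{proof}
For a free parameter $z$ set
\[
K_0=\sum_i\frac{x_i\partial_i^2-n_i\partial_i}{z-\e_i},\qquad K_1=\sum_i\frac{x_i\partial_i}{z-\e_i},\qquad K_2=\sum_{i,j}\frac{x_ix_j\partial_i\partial_j}{(z-\e_i)(z-\e_j)}.
\]
Since $C_{ij}=C_{ji}$,
\[
\sum_{i\ne j}\frac{C_{ij}}{(z-\e_i)(\e_i-\e_j)}=\sum_{i<j}\frac{C_{ij}}{(z-\e_i)(z-\e_j)}=(B-1)K_0-K_2+\frac{W'}{W}K_1 .
\]
Adding the one-body terms of (\ref{L}) gives
\[
\sum_i\frac{n_iL_i}{z-\e_i}+K_2+\Big(\Phi'-\frac{W'}W\Big)K_1-\alpha M=B(z)\,(K_0+\alpha\theta-\alpha M).
\]
Apply this to $F$ and put $z=y_a$. The right-hand side vanishes. By (\ref{first}), $K_1$ becomes $\partial_{y_a}$, and $K_2$ becomes $\partial_{y_a}^2$ because each $x_i$ is affine in $y_a$. This is the first identity, and the second follows by Cramer's rule.
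\end{proof}

We shall also use Lagrange's identity for $\T$,
\begin{equation}\label{lagrange}
\frac{e^{\Phi}}{AW}\,(\chi_1\T\chi_2-\chi_2\T\chi_1)=\Big[\frac{e^\Phi}{W}(\chi_1\chi_2'-\chi_2\chi_1')\Big]' .
\end{equation}

\subsection{Eigenvalue-based equations}

Fix $j$ and write $t=t_j$. Then $t\,\T/A=t\partial_t^2-n_j\partial_t+t\,a(t)\partial_t+c(t)$, where
\[
a(t)=\sum_ka_kt^k=\Phi'(z)-\sum_{i\ne j}\frac{n_i}{z-\e_i},\qquad c(t)=\sum_kc_kt^k=n_j\Lambda_j-\alpha Mt+t\sum_{i\ne j}\frac{n_i\Lambda_i}{z-\e_i}.
\]
Define $q_j=\sum_{k=0}^{n_j}q_{j,k}t^k$ and $F_j$ by $q_{j,0}=1$ and
\begin{equation}\label{rec}
\sum_{l=0}^k(l\,a_{k-l}+c_{k-l})\,q_{j,l}=\begin{cases}(k+1)(n_j-k)\,q_{j,k+1},&0\le k<n_j,\\ F_j,&k=n_j.\end{cases}
\end{equation}
All these quantities are polynomials in $\Lambda$, and $q_{j,1}=\Lambda_j$. The equations $F_j=0$ are the closed equations of \cite{babelon}. For spins $\frac12$ they are the quadratic Bethe equations of \cite{FS,TF}.

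The coefficient of $t^{n_j+1}$ drops out of the last line of (\ref{rec}). Therefore $\T$ acts on $\C[t]/(t^{n_j+1})$, and there
\begin{equation}\label{kernel}
\T q_j=A'(\e_j)F_j\,t^{n_j},\qquad \ker\T=\begin{cases}\C q_j&\text{if }F_j=0,\\0&\text{otherwise.}\end{cases}
\end{equation}
By (\ref{sep}) and the invertibility of $D$, a vector of $\cO$ is a common eigenvector of the $L_i$ with eigenvalues $\Lambda_i$ exactly when every $\T^{(a)}$ kills it. With (\ref{tensor}) and (\ref{kernel}) this proves:

\begin{lemma}\label{lem:spec}
The $L_i$ have a common eigenvector in $\cO$ with eigenvalues $\Lambda$ if and only if $F_1=\dots=F_N=0$. It is then a multiple of $\psi_\Lambda=\Psi[q]$.
\end{lemma}

We say that a polynomial $U$ \emph{matches} $f$ if $U\equiv U(\e_j)f_j \pmod{t_j^{n_j+1}}$ for all $j$. These are $\Omega$ linear conditions on $U$. If all $F_j$ vanish, (\ref{kernel}) shows that
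\begin{equation}\label{match}
U\text{ matches }q\iff AW\text{ divides }\T U .
\end{equation}
Rapidities which fall on a level are handled by the following lemma.

\begin{lemma}\label{lem:limit}
Let $U$ be monic of degree $d$ and match $f$. Then there are monic polynomials $U_\eta\to U$ of degree $d$, with no root at a level, such that $U_\eta/U_\eta(\e_j)\to f_j$ modulo $t_j^{n_j+1}$ for all $j$. In particular $\Psi[f]$ is a limit of Bethe states with $d$ rapidities, and $\Psi[f]\in\cH_d$.
\end{lemma}

\begin{proof}
Let $I=\{j:U(\e_j)=0\}$. At these points $U$ vanishes to order at least $n_j+1$, so $d\ge\sum_{j\in I}(n_j+1)$. Hermite interpolation gives $Y$ of degree less than $d$ with $Y\equiv f_j \pmod{t_j^{n_j+1}}$ for $j\in I$. Take $U_\eta=U+\eta Y$ with $\eta\to0$, and use (\ref{bethe}).
\end{proof}

\section{Partition function}\label{sec:pf}

For occupation numbers $0\le m_i\le n_i$, let
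\[
W_m(z)=\prod_i(z-\e_i)^{m_i},\qquad w_j^m=\prod_{i\ne j}(\e_j-\e_i)^{m_i},
\]
and define the $N\times N$ matrix
\begin{equation}\label{J}
J^m_{jk}[f]=\Res_{z=\e_j}\frac{w_j^m\,f_j(z)}{(z-\e_k)\,W_m(z)}.
\end{equation}
The superscript is dropped when $m=n$. We write $[x^m]F$ for the coefficient of $x^m$ in $F$.

\begin{theorem}\label{thm:pf}
For arbitrary spins and every factorised state,
\begin{equation}\label{coeff}
[x^m]\,\Psi[f]=(-1)^{|m|}\det J^m[f].
\end{equation}
In particular, let $\nu_1,\dots,\nu_{M+\Omega}$ be any rapidities different from the levels, let $Q=\prod_k(z-\nu_k)$ and $f_j=Q/Q(\e_j)$. Then the domain wall partition function is
\begin{equation}\label{dwpf}
\langle M;{\Uparrow}|\prod_{k=1}^{M+\Omega}\mathrm S^+(\nu_k)\,|0;{\Downarrow}\rangle=(-1)^\Omega\sqrt{M!}\,\prod_in_i!\ \det J[f].
\end{equation}
The case $M=0$ is the partition function of the spin-only model.
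\end{theorem}

\begin{proof}
We change variables in a Cauchy integral, as in Good's inversion formula \cite{good}. For a polynomial $F$, the coefficient $[x^m]F$ is the integral of $F\prod_ix_i^{-m_i-1}dx_i/(2\pi\mathrm i)$ over a small torus. Since $x_i$ is $-t_i$ times a function close to $1$, this torus can be deformed into $|t_1|=\dots=|t_N|$ without meeting a pole. By (\ref{xy}),
\[
\prod_i\frac{dx_i}{x_i}=\det\Big[\frac1{y_a-\e_i}\Big]\prod_ady_a,\qquad \prod_ix_i^{m_i}=(-1)^{|m|}\prod_a\frac{W_m(y_a)}{w_a^m}.
\]
For the second equality we used $\prod_aw_a^m=(-1)^{(N-1)|m|}\prod_iA'(\e_i)^{m_i}$. Hence
\begin{equation}\label{res}
[x^m]F=(-1)^{|m|}\Res_{y_1=\e_1}\cdots\Res_{y_N=\e_N}\ D\,F\prod_a\frac{w_a^m}{A(y_a)W_m(y_a)} .
\end{equation}
Both sides depend only on the class of $F$ in $\cO$. For $F=\Psi[f]$ the $a$-th residue can be taken inside the $a$-th row of $D$, which gives (\ref{coeff}). Formula (\ref{dwpf}) follows from (\ref{bethe}), since $x^n\in\cH_{M+\Omega}$ is $\sqrt{M!}\prod_in_i!$ times the normalised state $|M;{\Uparrow}\rangle$.
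\end{proof}

Row $j$ of $J[f]$ depends on the rapidities only through $\Lambda(z)=\sum_k1/(z-\nu_k)$ and its first $n_j-1$ derivatives at $\e_j$. For spins $\frac12$,
\[
J_{jj}=\Lambda(\e_j)-\sum_{i\ne j}\frac1{\e_j-\e_i},\qquad J_{jk}=\frac1{\e_j-\e_k}\quad(j\ne k),
\]
so $-J^T$ is the matrix of \cite{FS,TF}. The partition function computed in \cite{FTM} is the case $M=0$, $n_2=\dots=n_N=1$. We shall need to know when the determinant vanishes.

\begin{lemma}\label{lem:zero}
$\det J[f]=0$ if and only if some non-zero polynomial of degree less than $\Omega$ matches $f$.
\end{lemma}

\begin{proof}
To $c\in\C^N$ associate the polynomial $U$ of degree less than $\Omega+N$ with $U\equiv c_jw_jf_j\pmod{t_j^{n_j+1}}$ for all $j$. This is a linear bijection onto the polynomials of such degree that match $f$. By the residue theorem, $\sum_jc_jJ_{jk}$ is the coefficient of $1/z$ in the expansion of $UA_k/(AW)$ at infinity. The $A_k$ span the polynomials of degree less than $N$. All these sums therefore vanish exactly when $U/(AW)=O(z^{-N-1})$, that is, when $\deg U<\Omega$.
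\end{proof}

Scalar products will be related to partition functions by the symmetric form
\[
\beta(F,\tilde F)=[x^n]\,EF\tilde F,\qquad E=\prod_ae^{\Phi(y_a)-\Phi(\e_a)} .
\]
The $L_i$ are symmetric for $\beta$. Indeed, by (\ref{sep}),
\[
n_iD\,(FL_i\tilde F-\tilde FL_iF)=\sum_aD_{ai}\big(\tilde F\,\T^{(a)}F-F\,\T^{(a)}\tilde F\big).
\]
When this is multiplied by $E$ and inserted in (\ref{res}), the $a$-th term is a $y_a$-derivative by (\ref{lagrange}), and has no residue. If we set
\[
p_j(z)=q_j(z)\,e^{\Phi(z)-\Phi(\e_j)},
\]
then $E\psi_\Lambda=\Psi[p]$, and Theorem \ref{thm:pf} gives
\begin{equation}\label{betaJ}
\beta(\psi_\Lambda,\Psi[f])=(-1)^\Omega\det J[pf],\qquad pf=(p_1f_1,\dots,p_Nf_N).
\end{equation}

\section{Spin-models}\label{sec:spin}

Here $\Phi=-hz$, so that $E=e^{hX}$. From now on we write
\[
\kappa_M=(-1)^{M+\Omega}\prod_in_i!\,.
\]
The following theorem extends the scalar product formula of \cite{FS,inner} to arbitrary spins.

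\begin{theorem}\label{thm:spin}
The eigenstates of the spin-only model correspond one-to-one to the solutions of $F_1=\dots=F_N=0$. The eigenstate $v_\Lambda$ is the component of $\psi_\Lambda$ of highest degree, which is $M=\sum_in_i\Lambda_i/h$. If $F\in\cO$ has degree at most $M$ and $F_{(M)}$ is its component of degree $M$, then
\begin{equation}\label{spinsp}
\langle v_\Lambda|F_{(M)}\rangle=(-1)^\Omega\kappa_M\,h^{2M-\Omega}\,\beta(\psi_\Lambda,F).
\end{equation}
In particular, the scalar product of $v_\Lambda$ with any eigenstate or off-shell Bethe state with $M$ excitations and local series $f$ is $\kappa_Mh^{2M-\Omega}\det J[pf]$.
\end{theorem}

\begin{proof}
By (\ref{conj}) and Lemma \ref{lem:spec}, the eigenstates are the vectors $v_\Lambda=e^{S^-/h}\psi_\Lambda$. Since $\sum_i(r_i^0-R_i)=h\theta$, this vector is homogeneous of degree $M$. As $S^-$ lowers the degree, it is the top component of $\psi_\Lambda$.

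Next, for all $F,\tilde F\in\cO$,
\begin{equation}\label{gauss}
\prod_in_i!\ [x^n]\,e^{hX}F\tilde F=\big\langle(-1)^\theta h^{\Omega-2\theta}e^{S^-/h}F\,\big|\,e^{S^-/h}\tilde F\big\rangle .
\end{equation}
For one spin $\frac12$, both sides equal $h$, $1$ and $0$ on the pairs $(1,1)$, $(1,x)$ and $(x,x)$, and both are symmetric. Both sides are multiplicative, so (\ref{gauss}) holds for any number of spins $\frac12$. The general case follows by writing $x_i$ as a sum of $n_i$ spin-$\frac12$ variables. This embedding preserves products, the spin operators and the bracket, and it sends $x_i^{n_i}$ to $n_i!$ times the product of those variables.

Now apply (\ref{gauss}) to the pair $(\psi_\Lambda,F)$. The degree $M$ component of $e^{S^-/h}F$ is $F_{(M)}$, and (\ref{spinsp}) follows. The last statement is then (\ref{betaJ}).
\end{proof}

\section{Spin-boson realisations}\label{sec:boson}

For the rest of the paper $\Phi=z^2/2$, unless stated otherwise. To a solution of $F_1=\dots=F_N=0$ we attach two partition functions, both polynomial in $\Lambda$:
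\[
Z=[x^n]\Psi[q]=(-1)^\Omega\det J[q],\qquad Z^*=[x^n]\Psi[p]=(-1)^\Omega\det J[p].
\]

\subsection{Particle-like Bethe Ansatz}

By Lemma \ref{lem:spec}, the eigenstates with $M$ excitations are those $\psi_\Lambda$ that lie in $\cH_M$. They are identified as follows.

\begin{theorem}\label{thm:particle}
For a solution $\Lambda$ of $F_1=\dots=F_N=0$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\psi_\Lambda\in\cH_M$;
\item[(b)] $M\ge\Omega$ or $Z=0$;
\item[(c)] $\T Q=0$ has a non-zero polynomial solution.
\end{enumerate}
The monic solution $Q$ is then unique, has degree $M$ and matches $q$, and its coefficients are polynomials in $\Lambda$.
\end{theorem}

\begin{proof}
We have
\begin{equation}\label{lead}
\T z^k=(k-M)z^{k+N}+\text{lower terms}.
\end{equation}
A polynomial solution thus has degree $M$, and its coefficients follow from a triangular recursion with constant non-zero pivots. It matches $q$ by (\ref{match}). Hence (c) implies (a), by Lemma \ref{lem:limit}. If $M<\Omega$, no vector of $\cH_M$ contains $x^n$, so (a) implies (b).

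Suppose $Z=0$. Lemma \ref{lem:zero} gives $U\neq0$ of degree less than $\Omega$ matching $q$. Then $\T U$ is a multiple of $AW$ of degree less than $\Omega+N$, so it vanishes. Suppose instead $M\ge\Omega$. The polynomials of degree at most $M$ matching $q$ form a space of dimension at least $M+1-\Omega$. By (\ref{match}) and (\ref{lead}), $\T$ maps it into the multiples of $AW$ of degree less than $M+N$, a space of dimension $M-\Omega$. So $\T$ has a kernel, and in both cases (b) implies (c).
\end{proof}

If no root $\lambda_k$ of $Q$ is a level, these roots are simple and solve the usual Bethe equations, and $\psi_\Lambda=\prod_k\mathrm S^+(\lambda_k)|0;{\Downarrow}\rangle$. Otherwise $\psi_\Lambda$ is the limit given by Lemma \ref{lem:limit}. In both cases (\ref{coeff}) gives every component of $\psi_\Lambda$ as a determinant polynomial in $\Lambda$. For real parameters the $R_i$ are diagonalisable, so exactly $\dim\cH_M$ distinct solutions satisfy (b), and all of them are real.

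Let $\cP_M\subset\C[x]$ be the space of polynomials of degree at most $M$. It is invariant under the $L_i$ and projects onto $\cH_M$.

\begin{lemma}\label{lem:unique}
Let $\psi_\Lambda\in\cH_M$, and let $\xi$ be a linear form on $\cP_M$ with $\xi\circ L_i=\Lambda_i\xi$ for all $i$. Then $\xi(F)=\xi(1)\langle\psi_\Lambda|F\rangle/M!$.
\end{lemma}

\begin{proof}
By (\ref{L}), $n_iL_ix^m=-(M-|m|)x_ix^m$ plus terms of degree at most $|m|$. By induction on the degree, $\xi$ is determined by $\xi(1)$. The form $\langle\psi_\Lambda|\cdot\rangle$ satisfies the same equations and takes the value $M!$ on $1$.
\end{proof}

Applied to $\beta(\psi_\Lambda,\cdot)$, the lemma gives
\begin{equation}\label{betasp}
\beta(\psi_\Lambda,F)=\frac{Z^*}{M!}\,\langle\psi_\Lambda|F\rangle\qquad(F\in\cH_M).
\end{equation}

\subsection{Hole-like Bethe Ansatz}

Extending the construction of \cite{TF}, we consider the states
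\[
|\mu\rangle=\prod_{k=1}^\Omega\mathrm S^-(\mu_k)\,|M;{\Uparrow}\rangle\in\cH_M .
\]
By transposition they satisfy
\begin{equation}\label{holedef}
\langle\mu|F\rangle=\sqrt{M!}\,\prod_in_i!\ [x^n]\,F\prod_kB(\mu_k).
\end{equation}
We shall show that the appropriate Bethe equations are
\begin{equation}\label{holeBE}
\mu_k+\sum_i\frac{n_i}{\mu_k-\e_i}+\sum_{l\ne k}\frac2{\mu_l-\mu_k}=(M+1)\frac{\prod_i(\mu_k-\e_i)^{n_i}}{\prod_{l\ne k}(\mu_k-\mu_l)} .
\end{equation}
For spins $\frac12$ these are the equations of \cite{TF}. To put them in polynomial form, let $P=\prod_k(z-\mu_k)$ and
\[
\T^*=e^{z^2/2}\,\T\,e^{-z^2/2}=A\Big[\partial_z^2-\Big(z+\frac{W'}W\Big)\partial_z+\Omega-M-1+\sum_i\frac{n_i(\Lambda_i+\e_i)}{z-\e_i}\Big].
\]
For distinct $\mu_k$ away from the levels, (\ref{holeBE}) says that $P$ divides $A[P''-(z+W'/W)P'+(M+1)W]$. The quotient has degree at most $N$, and its coefficient of $z^N$ is $M+1-\Omega$. So (\ref{holeBE}) holds exactly when, for some $\Lambda$,
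\begin{equation}\label{holeTQ}
\T^*P=-(M+1)AW .
\end{equation}
By (\ref{kernel}), this forces $F_j=0$ and $P/P(\e_j)\equiv p_j \pmod{t_j^{n_j+1}}$. In particular $\sum_k1/(\e_j-\mu_k)=\Lambda_j+\e_j$.

More generally, we accept any monic $P$ of degree $\Omega$ which solves (\ref{holeTQ}) for a $\Lambda$ with all $F_j=0$. Such a $P$ matches $p$. If it vanishes at a level, $|\mu\rangle$ is defined as the limit given by Lemma \ref{lem:limit}. In all cases (\ref{holedef}) becomes
\begin{equation}\label{holebeta}
\langle\mu|F\rangle=\sqrt{M!}\,\prod_in_i!\ \beta(\psi_\Lambda,F).
\end{equation}
Since the $L_i$ are symmetric for $\beta$, the vector $|\mu\rangle$ is either zero or an eigenstate with eigenvalues $\Lambda$. It remains to decide which eigenstates are obtained.

\begin{theorem}\label{thm:hole}
Let $\psi_\Lambda\in\cH_M$ be an eigenstate.
\begin{enumerate}
\item[(i)] Any solution $P$ of (\ref{holeTQ}) gives $|\mu\rangle=\big(\prod_in_i!/\sqrt{M!}\big)Z^*\psi_\Lambda$. If $Z^*\ne0$, there is exactly one such $P$. Thus $\psi_\Lambda$ has a hole-like representation if and only if $Z^*\ne0$.
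\item[(ii)] If $M\ge\Omega$, then
\[
ZZ^*=\frac{M!}{(M-\Omega)!\prod_i(n_i!)^2}.
\]
The hole-like ansatz is therefore complete for all values of the parameters.
\item[(iii)] Let $M<\Omega$, and restore the frequency by replacing $\e_i$ with $\e_i-\omega$. The values of $\omega$ at which some eigenstate has no hole-like representation are the roots of a polynomial of degree exactly
\[
\delta_M=\sum_{x^m\in\cH_M}(\Omega-2|m|)>0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The formula for $|\mu\rangle$ follows from (\ref{betasp}) and (\ref{holebeta}). By (\ref{match}), a polynomial $U$ matches $p$ exactly when $AW$ divides $\T^*U$. Also $\T^*z^\Omega=-(M+1)z^{\Omega+N}$ plus lower terms. So for monic $P$ of degree $\Omega$, equation (\ref{holeTQ}) is equivalent to matching $p$. These $\Omega$ linear conditions have a non-zero solution of degree at most $\Omega$. If $Z^*\ne0$, Lemma \ref{lem:zero} excludes solutions of smaller degree, which gives existence and uniqueness.

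(ii) Take $F=x^n$ in (\ref{betasp}). The left-hand side is $1$, and $\langle\psi_\Lambda|x^n\rangle=Z\,(M-\Omega)!\prod_i(n_i!)^2$.

(iii) Let $\Gamma_M(\omega)=\det[\beta(x^m,x^{m'})]$, where $x^m$ and $x^{m'}$ run over the monomial basis of $\cH_M$. The radical of $\beta$ on $\cH_M$ is invariant under the commuting operators $L_i$. If it is non-zero, it therefore contains an eigenstate. By (\ref{betasp}), an eigenstate lies in the radical exactly when $Z^*=0$. So the values of $\omega$ in question are the zeros of $\Gamma_M$.

By (\ref{xy}), the shift of the levels multiplies $E$ by $e^{\omega X}$. Since $E=1+O(x)$, the entry $\beta(x^m,x^{m'})$ is a polynomial in $\omega$ of degree at most $\Omega-|m|-|m'|$, and the coefficient of that power is $[x^n]\,e^Xx^{m+m'}$. Hence $\deg\Gamma_M\le\delta_M$, and the coefficient of $\omega^{\delta_M}$ is the Gram determinant on $\cH_M$ of the form (\ref{gauss}) at $h=1$. This determinant is non-zero, because $e^{S^-}$ maps $\cH_M$ bijectively to itself and $\langle(-1)^\theta\cdot|\cdot\rangle$ is diagonal and non-degenerate.

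If $2M\le\Omega$, all terms of $\delta_M$ are non-negative and the term $m=0$ is positive. If $\Omega<2M<2\Omega$, the omitted terms are all negative, while the sum over all $m$ vanishes by the symmetry $m\to n-m$. In both cases $\delta_M>0$.
\end{proof}

The failure in (iii) occurs for physical parameters. Take two spins $\frac12$ and $M=1$, with $\e_1\e_2=1$. Then $\lambda=\e_1+\e_2$ solves the particle Bethe equation $\lambda=\sum_i1/(\lambda-\e_i)$, and $\Lambda_j=-\e_j$. The two rows of $J[p]$ coincide, so $Z^*=0$. In the original units the condition reads
\[
(\e_1-\omega)(\e_2-\omega)=V^2,
\]
and it has two real solutions $\omega$ for any real $\e_1$, $\e_2$ and $V$. At these frequencies the eigenstate has no hole-like representation. By (\ref{betasp}), the normalisation procedure of \cite{TF} then gives $0/0$. The next section therefore does not rely on the hole-like state.

\section{Form factors}\label{sec:ff}

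Let $\psi=\psi_\Lambda\in\cH_M$ be an eigenstate, with its polynomial $Q$. The second state is $\tilde\psi=\Psi[\tilde q]$, where $\tilde q$ is matched by a monic polynomial $\tilde Q$. This includes every off-shell Bethe state and, by Theorem \ref{thm:particle}, every eigenstate.

We add one row to the matrix $J$, built from the Gaussian average
\[
\E[r]=\frac1{\mathrm i\sqrt{2\pi}}\int r(z)\,e^{z^2/2}\,dz ,
\]
taken upwards along a vertical line that avoids the levels. Let $c$ be one of the expressions $\tilde Q$, $z\tilde Q$, $\tilde Q'$, $\tilde Q/(z-\e_k)$, and let $c_j$ be the same expression with $\tilde q_j$ in place of $\tilde Q$. Define a column $\{c\}\in\C^{N+1}$ by
\[
\{c\}_0=\E\Big[\frac{Q\,c}{W}\Big],\qquad \{c\}_j=\Res_{z=\e_j}\frac{w_j\,p_j\,c_j}{W}\quad(1\le j\le N),
\]
and put $G_k=\{\tilde Q/(z-\e_k)\}$.

\begin{theorem}\label{thm:main}
The following hold for all spins, all $M$ and all distinct complex levels. If $\deg\tilde Q=M$, then
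\begin{align}
\langle\psi|\tilde\psi\rangle&=\kappa_M\det\big(\{\tilde Q\},G_1,\dots,G_N\big),\label{ff1}\\
\langle\psi|S_k^z|\tilde\psi\rangle&=\kappa_M\det\big(\{\tilde Q\},G_1,\dots,\{\tilde Q'\}-s_kG_k,\dots,G_N\big),\label{ffz}\\
\langle\psi|b^\dagger b|\tilde\psi\rangle&=M\kappa_M\det\big(\{\tilde Q\},G_1-\tfrac1M\{\tilde Q'\},\dots,G_N-\tfrac1M\{\tilde Q'\}\big)\quad(M\ge1).\label{ffn}
\end{align}
If $\deg\tilde Q=M-1$, then
\begin{align}
\langle\psi|b^\dagger|\tilde\psi\rangle&=\kappa_M\det\big(\{z\tilde Q\},G_1,\dots,G_N\big),\label{ffb}\\
\langle\psi|S_k^+|\tilde\psi\rangle&=-\kappa_M\det\big(\{z\tilde Q\},G_1,\dots,\{\tilde Q\},\dots,G_N\big).\label{ffp}
\end{align}
In (\ref{ffz}) and (\ref{ffp}) the modified column takes the place of $G_k$.
\end{theorem}

No integral has to be computed in these formulas. The rules $\E[1]=1$ and $\E[r'+zr]=0$ reduce each entry of row $0$ to a constant plus a combination of the numbers $d_j=\E[1/(z-\e_j)]$. The coefficient of $d_j$ in $\E[r]$ is $\Res_{\e_j}r\,e^{(z^2-\e_j^2)/2}$, as one checks on $1$, on $1/(z-\e_k)$ and on $r'+zr$. Since $Q$ and $\tilde Q$ match $q$ and $\tilde q$, the part of row $0$ proportional to $d_j$ is a multiple of row $j$. One may therefore set every $d_j$ to zero. When both states are eigenstates, all entries are then polynomials in $\Lambda$ and $\tilde\Lambda$, obtained from the recursions (\ref{rec}) and (\ref{lead}).

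We prove the five formulas in the next three subsections. Both sides of each are continuous in $(\tilde Q,\tilde q)$. By Lemma \ref{lem:limit} we may thus assume that $\tilde Q(\e_j)\ne0$ for all $j$.

\subsection{Scalar products and normalisations}

Introduce the $N+1$ linear forms
\[
\ell_0(\chi)=\E\Big[\frac{Q\chi}{AW}\Big],\qquad \ell_j(\chi)=\Res_{z=\e_j}\frac{w_jp_j\chi}{AW}\quad(1\le j\le N),
\]
and let $\boldsymbol\ell(\chi)$ be the column they form. Here $\chi$ is a polynomial, possibly multiplied by an exponential $e^{\tau z}$. We have $\T Q=0$ and $\T q_j=O(t_j^{n_j+1})$, so (\ref{lagrange}) gives
\begin{equation}\label{kill}
\boldsymbol\ell(\T\chi)=0 .
\end{equation}

\begin{lemma}\label{lem:master}
Let $F\in\cP_M$ satisfy $DF=\det[\chi_k(y_a)]_{a,k=1}^N$ for some polynomials $\chi_k$, and let $\chi_0$ be any monic polynomial of degree $M+N$. Then
\[
\langle\psi|F\rangle=\kappa_M\det\big(\boldsymbol\ell(\chi_0),\boldsymbol\ell(\chi_1),\dots,\boldsymbol\ell(\chi_N)\big).
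\]
\end{lemma}

\begin{proof}
For any $F\in\cP_M$, the product $DF$ is a polynomial in $y_1,\dots,y_N$. Define
\[
\xi(F)=\sum_{j=0}^N(-1)^j\,\ell_j(\chi_0)\,\big(\ell_0\otimes\dots\otimes\widehat{\ell_j}\otimes\dots\otimes\ell_N\big)(DF),
\]
where the hat marks an omitted factor. For $F$ as in the statement, $\xi(F)$ is the displayed determinant, expanded along its first column. By (\ref{sep}), $n_iD(\Lambda_i-L_i)F=\sum_a\T^{(a)}(D_{ai}F)$, so (\ref{kill}) gives $\xi\circ L_i=\Lambda_i\xi$. By Lemma \ref{lem:unique}, it remains to prove that
\[
\xi(1)=\det\big(\boldsymbol\ell(\chi_0),\boldsymbol\ell(A_1),\dots,\boldsymbol\ell(A_N)\big)
\]
equals $M!/\kappa_M$. For this we study the entire function
\[
\Xi(\tau)=\det\big(\boldsymbol\ell(Ae^{\tau z}),\boldsymbol\ell(A_1e^{\tau z}),\dots,\boldsymbol\ell(A_Ne^{\tau z})\big).
\]

Differentiating a column multiplies its argument by $z$. For the column $k\ge1$ we use $zA_k=A+\e_kA_k$. For the column $0$ we use (\ref{kill}) with
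\[
\T e^{\tau z}=e^{\tau z}\Big[\tau zA+(\tau^2-M)A+\sum_in_i(\Lambda_i-\tau)A_i\Big].
\]
This gives $\Xi'=(M/\tau-\tau+\sum_k\e_k)\,\Xi$, and so, for some constant $C$,
\[
\Xi(\tau)=C\,\tau^M\exp\Big(-\frac{\tau^2}2+\tau\sum_k\e_k\Big).
\]

Consider first $\tau\to0$. By (\ref{lead}) and (\ref{kill}), $\boldsymbol\ell(\chi)$ is a combination of the $\boldsymbol\ell(A_l)$ whenever $\deg\chi<M+N$. Expanding the exponentials, we find modulo $\tau^{M+1}$
\[
\boldsymbol\ell(A_ke^{\tau z})\equiv\sum_l(\delta_{kl}+O(\tau))\,\boldsymbol\ell(A_l),\qquad
\boldsymbol\ell(Ae^{\tau z})\equiv\frac{\tau^M}{M!}\,\boldsymbol\ell(\chi_0)+\sum_lO(1)\,\boldsymbol\ell(A_l).
\]
Hence $\Xi=\xi(1)\tau^M/M!+O(\tau^{M+1})$, and $\xi(1)=M!\,C$.

Consider now $\tau\to+\infty$. For $j\ge1$, the residue at $\e_j$ gives
\[
\ell_j(A_ke^{\tau z})=e^{\tau\e_j}\Big(\delta_{jk}\frac{\tau^{n_j}}{n_j!}+O(\tau^{n_j-1})\Big),\qquad \ell_j(Ae^{\tau z})=e^{\tau\e_j}\,O(\tau^{n_j-1}).
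\]
Since $Q$ matches $q$, moving the line of integration across $\e_j$ changes $\ell_0$ by a multiple of $\ell_j$, and leaves $\Xi$ unchanged. We move it to $z=-\tau+\mathrm i\sigma$ with $\sigma$ real, where $z^2/2+\tau z=-(\tau^2+\sigma^2)/2$. As $Q/W\sim z^{M-\Omega}$ at infinity, dominated convergence gives
\[
\ell_0(Ae^{\tau z})=e^{-\tau^2/2}(-\tau)^{M-\Omega}(1+o(1)),\qquad \ell_0(A_ke^{\tau z})=e^{-\tau^2/2}\,O(\tau^{M-\Omega-1}).
\]
Once each row is divided by the leading term of its diagonal entry, the matrix tends to the identity. Therefore $C=(-1)^{M-\Omega}/\prod_jn_j!=1/\kappa_M$.
\end{proof}

Let $\tilde F=\prod_a\tilde Q(y_a)$, so that $\tilde\psi=\tilde F/\prod_j\tilde Q(\e_j)$ and
\begin{equation}\label{DF}
D\tilde F=\det\big[(A_k\tilde Q)(y_a)\big].
\end{equation}
Apply Lemma \ref{lem:master} with $\chi_0=A\tilde Q$, and absorb the factor $1/\tilde Q(\e_j)$ in row $j$. Each column $\boldsymbol\ell(Ac)$ then turns into $\{c\}$. This proves (\ref{ff1}).

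Taking $\tilde\psi=\psi$ gives the squared norm of every eigenstate, including those with $Z^*=0$. The lower right $N\times N$ block is then $J[pq]$, which is essentially the Jacobian of the eigenvalue-based equations:
\[
\frac{\partial F_j}{\partial\Lambda_k}=n_k\,J_{jk}[pq].
\]
To see this, differentiate the first relation in (\ref{kernel}) with respect to $\Lambda_k$, apply $\ell_j$, and use (\ref{kill}) and $\ell_j(t_j^{n_j})=1/A'(\e_j)$. For spins $\frac12$ this relation was observed in \cite{TF}.

\subsection{Local raising and lowering operators}

Let $\deg\tilde Q=M-1$ and take $\chi_0=zA\tilde Q$. The operator $b^\dagger$ leaves the polynomial $\tilde F$ unchanged, so (\ref{DF}) and Lemma \ref{lem:master} give (\ref{ffb}).

Now solve the first system in (\ref{first}) for $x_k$ by Cramer's rule. It shows that $-Dx_k\tilde F$ is the determinant (\ref{DF}) with the column $A_k\tilde Q$ replaced by $A\tilde Q$. Since $x_k\tilde F\in\cP_M$, Lemma \ref{lem:master} gives (\ref{ffp}). The form factors of $b$ and $S_k^-$ between eigenstates follow by transposition.

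\subsection{Local number operators}

Let $\deg\tilde Q=M$ and take $\chi_0=A\tilde Q$. The second system in (\ref{first}) reads
\[
\sum_iA_i(y_a)\,\theta_i\tilde F=A(y_a)\frac{\tilde Q'(y_a)}{\tilde Q(y_a)}\,\tilde F .
\]
By Cramer's rule, $D\theta_k\tilde F$ is the determinant (\ref{DF}) with the column $A_k\tilde Q$ replaced by $A\tilde Q'$. Since $S_k^z=\theta_k-s_k$, Lemma \ref{lem:master} gives (\ref{ffz}).

For (\ref{ffn}), expand the determinant by multilinearity. Terms containing $\{\tilde Q'\}$ twice vanish, and what remains is $\langle\psi|M-\sum_k\theta_k|\tilde\psi\rangle$. This is the form factor of $b^\dagger b$, and the proof of Theorem \ref{thm:main} is complete. \hfill$\square$

\subsection{Reduction to $N\times N$ determinants}

Let $O$ be one of the five operators in Theorem \ref{thm:main}, counting the identity. Let $\Delta_O$ be the corresponding right-hand side with the factor $\kappa_M$, row $0$ and column $0$ removed. It involves only the local series $p_j$ and $\tilde q_j$. The uses of Cramer's rule above remain valid when $\tilde Q(y_a)$ is replaced by $\tilde q_a(y_a)$, for either choice of $\Phi$. Formula (\ref{res}) therefore gives $\Delta_O=(-1)^\Omega\beta(\psi,O\tilde\psi)$. By (\ref{holebeta}) and (\ref{betasp}),
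\[
\langle\mu|O|\tilde\psi\rangle=(-1)^\Omega\sqrt{M!}\,\prod_in_i!\ \Delta_O,\qquad \langle\psi|O|\tilde\psi\rangle=\frac{M!\,\Delta_O}{\det J[p]}\quad\text{if }Z^*\ne0 .
\]
For the spin-only model, with $\Phi=-hz$ and $\tilde v$ the top component of $\tilde\psi$, formula (\ref{spinsp}) gives
\[
\langle v_\Lambda|O|\tilde v\rangle=\kappa_M\,h^{2M-\Omega}\,\Delta_O\qquad(O=1,\ S_k^z,\ S_k^+).
\]
For spins $\frac12$, for instance, the form factor of $S_k^z+\frac12$ is obtained from $J[p\tilde q]$ by replacing column $k$ with $(\tilde\Lambda_1,\dots,\tilde\Lambda_N)^T$. This replaces the sum of $N$ determinants in \cite{TF}, and no derivative of the eigenvalues is needed.

\section{Conclusions}

The eigenvalue-based approach to rational Gaudin models does not require spins $\frac12$. For arbitrary spins, the partition function and the components of the eigenstates are $N\times N$ determinants, as are the scalar products and local form factors of the spin-only models. The lengths of the spins affect only the orders of the residues which define the entries.

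For the DJCG models, the hole-like ansatz is complete at every complex frequency precisely when $M\ge\Omega$. Below this threshold it fails on a finite non-empty set of frequencies, and the formulas based on it fail there too. One additional row and column remove this defect: Theorem \ref{thm:main} holds for every eigenstate, in every sector and at every value of the parameters. Its entries are obtained from the eigenvalues by finite recursions, so the rapidities never have to be found. We have not studied the numerical conditioning of these recursions, which will matter in applications to large systems.

\begin{thebibliography}{99}
\bibitem{dicke} R. H. Dicke, Phys. Rev. \textbf{93} (1954) 99.
\bibitem{JC} E. T. Jaynes and F. W. Cummings, Proc. IEEE \textbf{51} (1963) 89.
\bibitem{gaudin} M. Gaudin, J. Physique \textbf{37} (1976) 1087.
\bibitem{babelon} O. Babelon and D. Talalaev, \emph{On the Bethe Ansatz for the Jaynes-Cummings-Gaudin model}, arXiv:hep-th/0703124.
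\bibitem{araby} O. El Araby, V. Gritsev and A. Faribault, Phys. Rev. B \textbf{85} (2012) 115130.
\bibitem{FS} A. Faribault and D. Schuricht, \emph{On the determinant representations of Gaudin models' scalar products and form factors}, arXiv:1207.2352.
\bibitem{TF} H. Tschirhart and A. Faribault, \emph{Algebraic Bethe Ans\"atze and eigenvalue-based determinants for Dicke-Jaynes-Cummings-Gaudin quantum integrable models}, J. Phys. A \textbf{47} (2014) 405204, arXiv:1406.0965.
\bibitem{claeysboson} P. W. Claeys, S. De Baerdemacker, M. Van Raemdonck and D. Van Neck, \emph{Eigenvalue-based determinants for scalar products and form factors in Richardson-Gaudin integrable models coupled to a bosonic mode}, arXiv:1506.03702.
\bibitem{inner} P. W. Claeys, D. Van Neck and S. De Baerdemacker, \emph{Inner products in integrable Richardson-Gaudin models}, SciPost Phys. \textbf{3} (2017) 028.
\bibitem{rdm} A. Faribault, C. Dimo, J.-D. Moisset and P. A. Johnson, \emph{Reduced density matrices / static correlation functions of Richardson-Gaudin states without rapidities}, arXiv:2209.00623.
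\bibitem{FTM} A. Faribault, H. Tschirhart and N. Muller, \emph{Determinant representation of the domain-wall boundary condition partition function of a Richardson-Gaudin model containing one arbitrary spin}, arXiv:1511.03127.
\bibitem{sklyanin} E. K. Sklyanin, \emph{Separation of variables in the Gaudin model}, J. Soviet Math. \textbf{47} (1989) 2473.
\bibitem{MTV} E. Mukhin, V. Tarasov and A. Varchenko, \emph{Bethe algebra and algebra of functions on the space of differential operators of order two with polynomial solutions}, arXiv:0705.4114.
\bibitem{FFR} B. Feigin, E. Frenkel and L. Rybnikov, \emph{Opers with irregular singularity and spectra of the shift of argument subalgebra}, Duke Math. J. \textbf{155} (2010) 337.
\bibitem{links} J. Links, \emph{Completeness of the Bethe states for the rational, spin-1/2 Richardson-Gaudin system}, SciPost Phys. \textbf{3} (2017) 007.
\bibitem{atkinson} F. V. Atkinson, \emph{Multiparameter spectral theory}, Bull. Amer. Math. Soc. \textbf{74} (1968) 1.
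\bibitem{niccoli} G. Niccoli, \emph{Form factors and complete spectrum of XXX antiperiodic higher spin chains by quantum separation of variables}, J. Math. Phys. \textbf{54} (2013) 053516.
\bibitem{KMNT} N. Kitanine, J. M. Maillet, G. Niccoli and V. Terras, \emph{On determinant representations of scalar products and form factors in the SoV approach: the XXX case}, arXiv:1506.02630.
\bibitem{CGL} A. Cavagli\`a, N. Gromov and F. Levkovich-Maslyuk, \emph{Separation of variables and scalar products at any rank}, arXiv:1907.03788.
\bibitem{good} I. J. Good, Proc. Cambridge Philos. Soc. \textbf{56} (1960) 367.
\end{thebibliography}

\end{document}
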